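\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}

\title{Optimal Error Terms in the Central Limit Theorem for Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a central limit theorem, with the optimal error term $O(n^{-1/2})$, for the uniform measures on the spheres of a hyperbolic group. No H\"older regularity is required. The theorem applies to every unbounded quasimorphism and, whenever the variance is positive, to the displacement and translation length of every non-elementary action on a Gromov hyperbolic space and to the logarithm of the norm in every strongly irreducible representation. The main step is a bound on the third moment, obtained from an approximate Wiener--Hopf factorisation.
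\end{abstract}

\maketitle

\section{Introduction and Results}

Fix a non-elementary hyperbolic group $G$ and a finite symmetric generating set $S$. We write $|g|$ for word length, $W_n$ for the sphere of radius $n$ and $\nu_n$ for the uniform probability measure on $W_n$. This paper concerns the speed at which the $\nu_n$-distribution of a function $\varphi:G\to\R$ approaches a Gaussian.

Central limit theorems were proved by Horsham and Sharp \cite{HS} for H\"older quasimorphisms on free groups, and by Calegari and Fujiwara \cite{CF} for bicombable functions and suitably weighted measures. Cantrell \cite{Can} treated the measures $\nu_n$ and obtained the error term $O(n^{-1/2})$ under two hypotheses. His Condition (1) asks that $\varphi$ be a Birkhoff sum of a H\"older function on a coding of $G$, and his Condition (2) that $\varphi$ be Lipschitz in the left and right word metrics. The main example is the displacement of a convex cocompact action on a $\mathrm{CAT}(-1)$ space.

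Later work has widened the class of functions at the expense of the error term. Gekhtman, Taylor and Tiozzo \cite{GTT} proved a central limit theorem, without a rate, for all non-elementary actions on hyperbolic spaces. Cantrell and Sert \cite[Theorem 1.8]{CS} obtained the rate $O(n^{-1/2}\log n)$ for strongly irreducible and proximal representations. For arbitrary quasimorphisms, there are central limit theorems due to Bj\"orklund and Hartnick \cite{BH} (for random walks) and to Carrasco and Rodriguez Hertz \cite{CR}, and large deviation estimates in \cite{CCCR}. We are not aware of an error term of any order for a general quasimorphism or a general action. Two questions therefore arise.
\begin{enumerate}
\item Does the rate $O(n^{-1/2})$ hold for all unbounded quasimorphisms?
\item Does it hold in the full generality of \cite{GTT} for hyperbolic groups, and in that of \cite{CS}?
\end{enumerate}

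We show that both answers are yes. Our results apply to the \emph{admissible} functions, which are defined in Section 3. Informally, a Lipschitz function is admissible if it is additive along geodesics up to a bounded error, unless an exponentially unlikely word is read next to the cutting point. Admissible functions form a vector space which contains all the functions considered in \cite[Theorem 1.2]{Can}.

\begin{theorem}[Averaging Theorem]\label{avg}
If $\varphi:G\to\R$ is admissible, there is $\Lambda\in\R$ such that $\int\varphi\,d\nu_n=n\Lambda+O(1)$.
\end{theorem}

\begin{theorem}[Central Limit Theorem]\label{clt}
If $\varphi$ is admissible and $\varphi(\cdot)-\Lambda|\cdot|$ is unbounded, there is $\sigma>0$ such that
\begin{equation}\label{BE}
\sup_{x\in\R}\left|\nu_n\left\{g:\frac{\varphi(g)-n\Lambda}{\sqrt n}\le x\right\}-\Phi\Big(\frac x\sigma\Big)\right|=O\Big(\frac1{\sqrt n}\Big),
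\end{equation}
where $\Phi$ is the standard normal distribution function.
\end{theorem}

We give three applications.

\begin{theorem}\label{qm}
Every unbounded quasimorphism $\varphi:G\to\R$ satisfies \eqref{BE} with $\Lambda=0$.
\end{theorem}

\begin{theorem}\label{action}
Let $G$ act by isometries on a geodesic Gromov hyperbolic space $(\mathcal X,d)$ with two independent loxodromic elements, and let $o\in\mathcal X$. Then $\varphi(g)=d(o,go)$ is admissible. If $\varphi(\cdot)-\Lambda|\cdot|$ is unbounded, then \eqref{BE} holds for $\varphi$ and, with the same $\Lambda$ and $\sigma$, for the translation length $\tau(g)=\lim_k d(o,g^ko)/k$.
\end{theorem}

Neither the space nor the action is assumed to be proper.

\begin{theorem}\label{rep}
If $\rho:G\to\mathrm{GL}_d(\R)$ is strongly irreducible, then $\varphi(g)=\log\|\rho(g)\|$ is admissible. In particular, \eqref{BE} holds if $\varphi(\cdot)-\Lambda|\cdot|$ is unbounded.
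\end{theorem}

This removes both the logarithm and the proximality assumption from \cite[Theorem 1.8]{CS}.

\begin{remark}
(i) The rate is optimal. If $\varphi$ is integer valued, the distribution function in \eqref{BE} is constant on intervals of length $n^{-1/2}$, so the supremum is at least a positive multiple of $n^{-1/2}$ for every $n$. Rounding an admissible function produces an integer valued one.

(ii) If $\varphi(\cdot)-\Lambda|\cdot|$ is bounded, the limit is a point mass. Elementary actions must also be excluded, since an action on $\R$ by translations gives a half-normal limit.
\end{remark}

Our proof does not use transfer operators. Cutting a word in half, as in Mathieu and Sisto's work on defective cocycles \cite{MS}, determines the mean and variance with sufficient precision. For the third moment it gives only $O(n\log n)$, whereas we need $O(n)$. (For the third cumulant as an obstruction to the optimal rate, compare \cite{Jir}.) To remove the logarithm, we stop the word at a geometric time and cut it where $\varphi$ is largest. This imitates the Wiener--Hopf factorisation of a random walk \cite[Chapters XII and XVIII]{Fel}, and shows that the two tails of the stopped variable have the same scale up to an additive constant. A recursion for the Fourier transforms then gives \eqref{BE}.

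Section 2 contains background material, and Section 3 the definition and examples of admissible functions. In Sections 4--6 we prove a Berry--Esseen theorem for almost additive functionals of Markov chains. Section 7 transfers it to the measures $\nu_n$, and Section 8 deals with translation length.

\medskip\noindent\textit{Notation:} The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on the data fixed at the start of a section (such as $G$, $S$ and $\varphi$), and the same is true of implied constants. The Gromov product is $(x,y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$, and $\delta$-hyperbolicity means that $(x,y)_z\ge\min\{(x,w)_z,(w,y)_z\}-\delta$ for all $x,y,z,w$.

\section{Preliminaries}

\subsection{The Strongly Markov Property}
There is a finite directed graph $\mathcal G$, with an initial vertex $\ast$ and edges labelled by $S$, such that reading labels gives a bijection from the paths of length $n$ starting at $\ast$ onto $W_n$ \cite{GH}. We assume that there are no multiple edges and that every vertex can be reached from $\ast$. Write $\bar w\in G$ for the element spelled by a path $w$. Every path spells a geodesic word, and $w$ is determined by $\bar w$ and its first vertex. Thus each $g\in G$ is spelled by boundedly many paths.

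There is $\lambda>1$ with $c\lambda^n\le\#W_n\le C\lambda^n$ \cite{Coo}. A strongly connected component of $\mathcal G$ is \emph{maximal} if its adjacency matrix has spectral radius $\lambda$. No path joins two different maximal components \cite{CF}, and there are $O(\lambda^ne^{-cn})$ paths of length $n$ with no edge in a maximal component.

Let $v$ be a vertex of a maximal component $B$, and let $\Gamma_v$ be the semigroup of elements spelled by loops at $v$. By \cite[Lemma 4.6]{GMM} (see also \cite{GTT}), there is a finite set $\mathcal K\subset G$ such that
\begin{equation}\label{thick}
G=\mathcal K\,\Gamma_v\,\mathcal K.
\end{equation}
The \emph{Parry chain} of $B$ is the stationary irreducible Markov chain on the vertices of $B$ that gives a path $(x_0,\dots,x_n)$ probability $p(x_0)p'(x_n)\lambda^{-n}$. Here $p,p'$ are suitably normalised positive left and right Perron eigenvectors.

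\subsection{Concentration Functions}
For probability measures $\mu,\mu'$ on $\R$, let $\|\mu-\mu'\|_K$ be the uniform distance between their distribution functions. Put $\hat\mu(t)=\int e^{itx}d\mu(x)$ and $Q(\mu)=\sup_z\mu([z,z+1])$. Then $Q(\mu)\le Q(\mu')+2\|\mu-\mu'\|_K$. With absolute constants,
\begin{equation}\label{conc}
Q(\mu)\le\frac Cu\int_{-u}^u|\hat\mu|\quad(0<u\le1),\qquad\int_{-1}^1|\hat\mu|^2\le CQ(\mu).
\end{equation}
The first inequality is Esseen's \cite{Pet}. The second follows from Plancherel's theorem, because $\|\mu*1_{[0,1]}\|_2^2\le Q(\mu)$. We also use Esseen's smoothing inequality \cite{Pet}: if $\mu'$ has a density bounded by $m$, then
\begin{equation}\label{smooth}
\|\mu-\mu'\|_K\le C\int_{-1}^1|\hat\mu(t)-\hat\mu'(t)|\,\frac{dt}{|t|}+Cm.
\end{equation}

\section{Regularity for Functions}

We keep Condition (2) of \cite{Can} and replace Condition (1) by the following.

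\medskip\noindent\textit{Condition $(1')$} There are $C,c>0$ and sets $E_a\subset G$, for $a\in G$, with $\nu_r(E_a)\le Ce^{-cr}$ for all $a$ and $r$, such that the following holds. If $g=s_1\cdots s_m$ is a geodesic word and $|ag|=|a|+m$, then
\begin{equation}\label{defect}
|\varphi(ag)-\varphi(a)-\varphi(g)|\le C(1+R),
\end{equation}
where $R$ is the largest $r\in\{1,\dots,m\}$ with $s_1\cdots s_r\in E_a$, and $R=0$ if there is no such $r$.

\medskip\noindent\textit{Condition $(2)$} There is $L\geq1$ such that $|\varphi(gs)-\varphi(g)|\le L$ and $|\varphi(sg)-\varphi(g)|\le L$ for all $g\in G$ and $s\in S$.

\begin{definition}
A function $\varphi:G\to\R$ is \emph{admissible} if it satisfies Condition (2), and both $\varphi$ and $g\mapsto\varphi(g^{-1})$ satisfy Condition $(1')$.
\end{definition}

Taking unions of the sets $E_a$ shows that the admissible functions form a vector space. It contains word length and all bounded functions.

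\begin{lemma}\label{bounded}
Quasimorphisms are admissible, as are functions that satisfy Conditions $(1)$ and $(2)$ of \cite{Can}.
\end{lemma}

\begin{proof}
We take every $E_a$ empty. For quasimorphisms there is nothing to check. In the second case, $\varphi(g)$ is the sum of a H\"older function over the first $|g|$ shifts of the sequence that codes $g$. Suppose that $|ag|=|a|+|g|$, and cut the path coding $ag$ after $|a|$ edges to obtain $ag=a'g'$. Geodesic bigons are thin, so $\varphi(a')=\varphi(a)+O(1)$ and $\varphi(g')=\varphi(g)+O(1)$.

By H\"older continuity, the first $|a|$ terms of the sum for $\varphi(ag)$ add up to $\varphi(a')+O(1)$. Let $b$ be spelled by a shortest path from $\ast$ to the vertex at the cut. The remaining terms are the last $|g|$ terms of the sum for $\varphi(bg')$, so they add up to $\varphi(g')+O(1)$. Hence $\varphi(ag)-\varphi(a)-\varphi(g)$ is bounded, which gives Condition $(1')$ for both functions.
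\end{proof}

For the other examples we use the random walk on loops, as in \cite{GTT}. Start a Parry chain at $v$. Let $\ell_k$ be the time of its $k$th return to $v$, and let $\xi_k\in\Gamma_v$ be the element spelled up to that time. Then $(\xi_k)$ is a random walk. Its steps generate $\Gamma_v$, and their word length has an exponential moment.

\begin{lemma}\label{transfer}
Let $\Psi_a:G\to\R$, for $a\in G$, satisfy $|\Psi_a(bgb')-\Psi_{ab}(g)|\le C$ for all $a,g\in G$ and $b,b'\in\mathcal K$. Suppose that for some $\epsilon>0$ we have $\P(\Psi_a(\xi_k)\le\epsilon k)\le Ce^{-ck}$ for all $a$ and $k$. Then there is $\eta>0$ such that the sets
\[
E_a=\{g:\Psi_a(g)\le\eta|g|\}
\]
satisfy $\nu_r(E_a)\le Ce^{-cr}$ for all $a$ and $r$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large. By \eqref{thick}, each $g\in E_a\cap W_r$ is of the form $b\bar wb'$, where $w$ is a loop at $v$ of length $r'=r+O(1)$ and $\Psi_{ab}(\bar w)\le\eta r+C$. Each loop of length $r'$ has probability $\lambda^{-r'}$. So for given $b$ and $r'$, the number of such loops is
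\[
\lambda^{r'}\sum_{k\le r'}\P\big(\ell_k=r',\ \Psi_{ab}(\xi_k)\le\eta r+C\big).
\]
By Chernoff's bound, there is $\alpha>0$ such that $\P(\ell_k\ge r')\le Ce^{-cr}$ for $k\le\alpha r$. If $\eta=\alpha\epsilon/2$, the terms with $k>\alpha r$ are exponentially small by hypothesis.
\end{proof}

\begin{proposition}\label{actadm}
The displacement $\varphi$ in Theorem \ref{action} is admissible. Moreover, \eqref{defect} holds without the assumption that $|ag|=|a|+m$.
\end{proposition}

\begin{proof}
Condition (2) is clear and $\varphi(g^{-1})=\varphi(g)$. The semigroup $\Gamma_v$ contains two independent loxodromic elements \cite[Lemma 2.2]{GTT}. For a random walk with this property and an exponential moment, \cite[Theorem 2.6 and Appendix B]{BMSS} gives $\epsilon>0$ such that
\[
\P\big(d(x,\xi_ko)-d(x,o)\le\epsilon k\big)\le Ce^{-ck}\qquad\text{for all }x\in\mathcal X.
\]
So Lemma \ref{transfer} applies to $\Psi_a(g)=\varphi(ag)-\varphi(a)$ and provides $\eta$ and the sets $E_a$.

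Let $g=s_1\cdots s_m$ and $R$ be as in Condition $(1')$. By Condition (2), we may assume that $R<m$. Fix an integer $l\geq1$ with $\eta l\ge\delta$, and put $x=a^{-1}o$ and $y_0=o$. Let $y_i=s_1\cdots s_{\min(m,R+il)}\,o$ for $1\le i\le I$, where $I$ is the first index with $R+Il\ge m$. Then $(y_0,y_1)_x\ge d(x,o)-L(R+l)$. For $1\le i<I$, the word $s_1\cdots s_{R+il}$ is not in $E_a$, so
\[
(y_i,y_{i+1})_x\ge d(x,y_i)-Ll\ge d(x,o)+i\delta-Ll.
\]
Repeated use of hyperbolicity gives
\[
(o,go)_x\ge\min_{0\le i<I}\{(y_i,y_{i+1})_x-(i+1)\delta\}\ge d(x,o)-L(R+l)-\delta.
\]
Since $0\le\varphi(a)+\varphi(g)-\varphi(ag)=2(d(x,o)-(o,go)_x)$, this proves \eqref{defect}.
\end{proof}

\begin{proposition}\label{repadm}
The function $\varphi$ in Theorem \ref{rep} is admissible.
\end{proposition}

\begin{proof}
We may use the Euclidean operator norm. Condition (2) is clear, and $g\mapsto\varphi(g^{-1})$ is the function attached to the dual representation. So it suffices to check Condition $(1')$ for $\varphi$. By \cite[Chapter 4]{BQ}, there are an integer $j\geq 1$ and a strongly irreducible and proximal representation $\rho'$ such that $\log\|\rho'(g)\|-j\log\|\rho(g)\|$ is bounded. We may therefore assume that $\rho$ is proximal, meaning that the closure of $\R\rho(G)$ contains a matrix of rank one. We may also assume that $d\ge2$, since otherwise $\varphi$ is a homomorphism. From now on we omit $\rho$ from the notation.

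By \eqref{thick}, $\Gamma_v$ is proximal. Its Zariski closure is a group which, again by \eqref{thick}, has the same dimension as the Zariski closure of $G$, and hence has finite index in it. So $\Gamma_v$ is strongly irreducible. By the theorems of Guivarc'h--Raugi and Le Page \cite{BL,BQ}, the top two Lyapunov exponents of $(\xi_k)$ satisfy $\chi_1>\chi_2$, and for every $\epsilon>0$,
\[
\P\big(\|\xi_k^{T}x\|\le e^{(\chi_1-\epsilon)k}\big)+\P\big(\|{\wedge^2}\xi_k\|\ge e^{(\chi_1+\chi_2+\epsilon)k}\big)\le Ce^{-ck}
\]
uniformly over unit vectors $x$. Let $\kappa_2(g)=\|{\wedge^2}g\|/\|g\|$ be the second singular value. For each $a$ there is a unit vector $x$ with $\|ag\|\ge\|a\|\|g^Tx\|$ for all $g$. Hence Lemma \ref{transfer} applies to
\[
\Psi_a(g)=\log\frac{\|ag\|}{\|a\|\,\kappa_2(g)},
\]
and provides $\eta$ and the sets $E_a$.

Let $g_r=s_1\cdots s_r$, and put $\alpha_r=\|ag_r\|/(\|a\|\|g_r\|)\in[e^{-2Lr},1]$ and $\beta_r=\kappa_2(g_r)/\|g_r\|$. There are unit vectors $x,y$ with $\|g_r/\|g_r\|-xy^T\|\le\beta_r$. Writing $s=s_{r+1}$ and using $\|s^Ty\|\ge c$, we obtain
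\[
\alpha_{r+1}\ge\frac{\|s^Ty\|\,\|ax\|/\|a\|-C\beta_r}{\|s^Ty\|+C\beta_r}\ge\frac{\|ax\|}{\|a\|}-C\beta_r\ge\alpha_r-C\beta_r.
\]
If $R<r<m$, then $g_r\notin E_a$, so $\beta_r\le e^{-\eta r}\alpha_r$ and $\alpha_{r+1}\ge(1-Ce^{-\eta r})\alpha_r$. For a large constant $r_0$ it follows that $\alpha_m\ge\frac12\alpha_{\min(m,R+r_0)}\ge e^{-C(1+R)}$. This is \eqref{defect}.
\end{proof}

\section{Markov Chains and Positive Variance}

In Sections 4--6, $(\omega_i)_{i\in\mathbb Z}$ is a stationary irreducible Markov chain on a finite set, with stationary law $\pi$. Let $F$ be a real function on its finite paths that vanishes on paths of length zero. Put
\[
X_{i,j}=F(\omega_i,\dots,\omega_j),\qquad X_n=X_{0,n},\qquad\F_n=\sigma(\omega_0,\dots,\omega_n).
\]
The \emph{dual system} is given by $\omega_i^*=\omega_{-i}$ and $X^*_{i,j}=-X_{-j,-i}$. We make three assumptions.
\begin{enumerate}
\item[(H1)] For some $L\geq 1$, we have $|X_{i,j}-X_{i',j'}|\le L(|i-i'|+|j-j'|)$.
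\item[(H2)] For $n,r\ge0$ there are events $A_{n,r}\in\F_{n+r}$, with $A_{n,0}$ the sure event, such that $\P(A_{n,r}\mid\F_n)\le Ce^{-cr}$ and, for all $m\ge0$,
\[
|X_{n+m}-X_n-X_{n,n+m}|\le C\big(1+\max\{r\le m:A_{n,r}\text{ occurs}\}\big).
\]
\item[(H3)] The dual system satisfies (H2).
\end{enumerate}
These assumptions are preserved by passing to the dual, so everything proved from them also holds for the dual system.

\begin{theorem}\label{markov}
There is $\Lambda\in\R$ such that, for all states $x,y$ and all $n\ge1$, the event $\Omega=\{\omega_0=x,\ \omega_n=y\}$ satisfies $\E[(X_n-n\Lambda)1_\Omega]=O(1)$. If the variables $X_n-n\Lambda$ are not uniformly bounded, there is $\sigma>0$ such that, for all $x,y,n$ and all $z\in\R$,
\[
\Big|\P\big(\{X_n-n\Lambda\le z\}\cap\Omega\big)-\Phi\Big(\frac z{\sigma\sqrt n}\Big)\P(\Omega)\Big|\le\frac C{\sqrt n}.
\]
\end{theorem}

\begin{remark}
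Taking the $\omega_i$ independent, we also obtain the rate $O(n^{-1/2})$ in the theorem of Bj\"orklund and Hartnick \cite{BH}, for non-degenerate quasimorphisms along finitely supported random walks on any group.
\end{remark}

Let $\mu_n$ be the law of $X_n$. We first show that the process almost starts afresh at every time.

\begin{lemma}\label{regen}
Fix $n\geq 0$. On an enlarged probability space there is a copy $(X'_m)_{m\ge0}$ of $(X_m)_{m\ge0}$, independent of $\F_n$, such that
\begin{equation}\label{coupling}
\E\Big[\sup_m|X_{n+m}-X_n-X'_m|^4\ \Big|\ \F_n\Big]\le C.
\end{equation}
Moreover, for all $m$ and $z$,
\begin{equation}\label{local}
\big|\P(X_{n+m}-X_n\le z\mid\F_n)-\P(X_m\le z)\big|\le C\sum_{r\ge1}e^{-cr}\mu_m([z-Cr,z+Cr]).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega'$ be an independent random state with law $\pi$. Put $T=\min\{j\ge0:\omega_{n+j}=\omega'\}$ and $X'_m=X_{n+T,n+T+m}$. By the strong Markov property, $(X_m')$ has the right law and is independent of $\F_n$.

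The event $A'_r=A_{n,r}\cup\{T\ge r\}$ is determined by $\F_{n+r}$ and $\omega'$, and $\P(A'_r\mid\F_n)\le Ce^{-cr}$. Let $R\ge T$ be the largest $r$ for which $A'_r$ occurs. By (H1) and (H2), we have $|X_{n+m}-X_n-X'_m|\le C(1+R)$ for all $m$. This gives \eqref{coupling}.

Suppose that $R=r$ and that exactly one of $X_{n+m}-X_n$ and $X'_m$ is at most $z$. Then $A'_r$ occurs and $|X'_m-z|\le C(1+r)$. By (H1), also $|X_{n+r,n+r+m}-z|\le C(1+r)$. Given $\F_{n+r}$ and $\omega'$, the law of $X_{n+r,n+r+m}$ is at most $\mu_m/\min\pi$. Summing over $r$ gives \eqref{local}.
\end{proof}

Replace $z$ by $z-X_n-b$ in \eqref{local} and integrate. We find that, for every probability measure $\beta$ on $\R$,
\begin{equation}\label{split}
\|\mu_{n+m}*\beta-\mu_n*\mu_m*\beta\|_K\le CQ(\mu_n*\mu_m*\beta).
\end{equation}

We next use an elementary fact. If $|b_{n+m}-b_n-b_m|\le C(n+m)^\alpha$ with $0\le\alpha<1$, then $b_n=nb+O(n^\alpha)$ for some $b$. Indeed, $\lim_j2^{-j}b_{2^jn}$ exists, is additive in $n$, and lies within $O(n^\alpha)$ of $b_n$. By \eqref{coupling}, this applies to $\E X_n$ with $\alpha=0$, so $\E X_n=n\Lambda+O(1)$ for some $\Lambda$.

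\medskip\noindent\textbf{Assumption:} Subtracting $\Lambda$ times the length from $F$ preserves (H1)--(H3). Until the end of Section 6 we assume that $\Lambda=0$.

\begin{lemma}\label{moments}
There is a martingale $(Z_n,\F_n)$ with $|Z_n-X_n|\le C_1$ for a constant $C_1$. For $n\ge1$ and $u\geq0$,
\begin{equation}\label{azuma}
\P\Big(\max_{j\le n}|X_j|\ge u\sqrt n\Big)\le Ce^{-cu^2}.
\end{equation}
There is $\sigma\ge0$ such that $\E X_n^2=n\sigma^2+O(\sqrt n)$, and $\sigma>0$ if $F$ is unbounded.
\end{lemma}

\begin{proof}
By \eqref{coupling}, we have $|\E[X_J\mid\F_n]-X_n|\le C_1$ for $J\ge n$. Each $\F_n$ is finite, so along a subsequence of $J$ these conditional expectations converge for every $n$. The limits $Z_n$ form a martingale with bounded increments, and \eqref{azuma} follows from the maximal Azuma--Hoeffding inequality. Now \eqref{coupling} and \eqref{azuma} give $\E X_{n+m}^2=\E X_n^2+\E X_m^2+O(\sqrt{n+m})$, which yields the formula for $\E X_n^2$.

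By (H3), there is a constant $C_2$ such that, for all $n$ and $l$,
\[
\P\big(|X_{n+l}-X_n-X_{n,n+l}|\le C_2\ \big|\ \omega_n,\dots,\omega_{n+l}\big)\ge\tfrac12.
\]
If $F$ is unbounded, choose a path $w$, of length $l$ and probability $p>0$, with $|F(w)|\ge C_2+2C_1+1$. Then $\P(|Z_{n+l}-Z_n|\ge1)\ge p/2$ for every $n$. Martingale increments are orthogonal, so $\sigma^2\ge p/(2l)$.
\end{proof}

\section{The Third Moment}

In this section we assume that $\sigma>0$ and prove the following estimate.

\begin{proposition}\label{third}
We have $\E X_n^3=O(n)$.
\end{proposition}

We start with a bound of ballot type.

\begin{lemma}\label{ballot}
For $n,J\ge0$ and $R\ge1$,
\[
\P\big(X_{n+j}-X_n\le R\text{ for all }j\le J\ \big|\ \F_n\big)\le\frac{CR}{\sqrt{1+J}}.
\]
\end{lemma}

\begin{proof}
By \eqref{coupling} and Lemma \ref{moments}, there is $l$ such that $\E[(Z_{k+l}-Z_k)^2\mid\F_k]\ge1$ for all $k$. We may assume that $I=\lfloor J/l\rfloor\ge1$. Condition on $\F_n$ and put $Y_i=Z_{n+il}-Z_n$. This martingale has increments bounded by a constant $K$, and $Y_i^2-i$ is a submartingale.

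Let $R'=R+2C_1$, let $T$ be the first exit time of $Y$ from $[-\sqrt I,R']$, and put $U=Y_{T\wedge I}$. Then $\E U=0$ and $-\sqrt I-K\le U\le R'+K$. Hence
\[
\P(U<-\sqrt I)\le\frac{R'+K}{\sqrt I},\qquad\P(T>I)\le\frac{\E U^2}I\le\frac{(R'+K)(\sqrt I+K)}I.
\]
On the event in the statement, $Y_i\le R'$ for all $i\le I$, so either $U<-\sqrt I$ or $T>I$.
\end{proof}

Let $h\ge\sqrt2$ and $q=1-h^{-2}$. Let $N$ be independent of everything else, with $\P(N\ge k)=q^k$ for $k\ge0$. All constants below are independent of $h$. We have
\[
\E N=h^2-1,\qquad\E N^2\le Ch^4,\qquad\E(1+N)^{-1/2}\le C/h.
\]
Define
\[
M_n=\max_{0\le k\le n}X_k,\qquad M_n^*=\max_{0\le k\le n}(-X_{k,n}).
\]
The pair $(M_n,M_n^*)$ for the dual system has the same law as $(M_n^*,M_n)$ for the original one. By \eqref{azuma}, both $\E M_N$ and $\E M_N^*$ are $O(h)$. If $F$ is additive, then $X_N=M_N-M_N^*$. The next lemma is our substitute for this identity.

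\begin{lemma}\label{WH}
We have $\E M_N-\E M_N^*=O(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{ballot} with $R=1$, there is a constant $J$ such that $\E[M_{k+J}-M_k\mid\F_k]\ge\frac12$ on the event $\{X_k=M_k\}$. Therefore
\begin{equation}\label{records}
\sum_{k\ge0}q^k\,\P(X_k=M_k)\le2\,\E\sum_{k\le N}(M_{k+J}-M_k)\le2J\,\E M_{N+J}\le Ch.
\end{equation}
Let $\theta$ be the first $k\le N$ with $X_k=M_N$, and put $D=X_N-X_\theta-X_{\theta,N}$. By (H2),
\[
\E|D|\le C+C\sum_{r\ge1}r\sum_{k\ge0}\P\big(\{\theta=k,\ N\ge k+r\}\cap A_{k,r}\big).
\]
On the event in this sum we have $X_k=M_k$, and by (H1),
\[
X_j-X_{k+r}\le X_k-X_{k+r}\le Lr\qquad\text{for }k+r\le j\le N.
\]
Given $\F_{k+r}$ and $N\ge k+r$, the variable $N-k-r$ has the law of $N$. So Lemma \ref{ballot} bounds the conditional probability that $X_j-X_{k+r}\le Lr$ for all these $j$ by $Cr/h$. The event therefore has probability at most
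\[
\P(X_k=M_k)\cdot Ce^{-cr}\cdot q^k\cdot Cr/h.
\]
Summing with \eqref{records} gives $\E|D|\le C$.

Now $M_N=X_N-X_{\theta,N}-D\le X_N+M_N^*+|D|$ and $\E X_N=O(1)$. Hence $\E M_N\le\E M_N^*+C$. The same inequality for the dual system reads $\E M_N^*\le\E M_N+C$.
\end{proof}

\begin{lemma}\label{geom}
We have $\E X_N^3=O(h^2)$.
\end{lemma}

\begin{proof}
Write $u_\pm=\max(\pm u,0)$ and $a_p=\E(X_N)_+^p$. For $x>0$, let $T_x$ be the first time at which $X_k>x$. Then $x<X_{T_x}\le x+L$, and
\[
\{X_N>x\}\subset\{T_x\le N\}=\{M_N>x\}.
\]
Condition on $\F_k$ and on the event $\{T_x=k\le N\}$. Then $N-k$ has the law of $N$. By \eqref{coupling}, $X_N-x$ differs from a variable with the unconditioned law of $X_N$ by an error of bounded $L^2$ norm. Since $\|X_N\|_2=O(h)$, it follows that for $p=1,2$,
\[
\E(X_N-x)_+^p=\P(M_N>x)\big(a_p+O(h^{p-1})\big),
\]
uniformly in $x$. Integrating over $x>0$ gives
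\[
a_2=2\,\E M_N\cdot a_1+O(h),\qquad a_3=3\,\E M_N\cdot a_2+O(h^2).
\]
Combining these, and applying the result to the dual system as well, we obtain
\begin{align*}
\E(X_N)_+^3&=6(\E M_N)^2\,\E(X_N)_++O(h^2),\\
\E(X_N)_-^3&=6(\E M^*_N)^2\,\E(X_N)_-+O(h^2).
\end{align*}
Each of the four expectations on the right is $O(h)$. We have $\E(X_N)_+-\E(X_N)_-=O(1)$, and $\E M_N-\E M_N^*=O(1)$ by Lemma \ref{WH}. Subtracting the two lines proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{third}]
Put $w_n=\E X_n^3$ and $u_j=2^{-j}w_{2^j}$. By \eqref{coupling}, \eqref{azuma} and $\E X_n=O(1)$,
\[
w_{n+m}=w_n+w_m+O(n+m).
\]
In particular, $|u_{j+1}-u_j|\le C$. Suppose that $2^j\le n<2^{j+1}$, and let $n=\sum_i2^{j_i}$ be the binary expansion. Adding its terms in increasing order gives
\begin{equation}\label{binary}
w_n=\sum_i2^{j_i}u_{j_i}+O(n)=nu_j+O\Big(n+\sum_i2^{j_i}(j-j_i)\Big)=nu_j+O(n).
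\end{equation}
Now let $h^2=2^J$ with $J\geq1$. For every $n\geq1$,
\[
|w_n-nu_J|\le Cn\big(1+|\log(n/h^2)|\big)\le C(h^2+n^2/h^2).
\]
Taking $n=N$ and averaging, we get $\E X_N^3=(h^2-1)u_J+O(h^2)$. By Lemma \ref{geom}, the $u_J$ are bounded, and \eqref{binary} completes the proof.
\end{proof}

\section{Central Limit Theorem for Markov Chains}

We continue to assume that $\sigma>0$. Let $\gamma_n$ be the centred normal law with variance $n\sigma^2$, and put $\Delta_n=\hat\mu_n-\hat\gamma_n$.

\begin{lemma}\label{fourier}
For all $n\ge1$ and $t\in\R$, we have $|\Delta_n(t)|\le C|t|$.
\end{lemma}

\begin{proof}
For $n\ge2$ and $k=\lfloor n/2\rfloor$, write
\begin{equation}\label{rec}
\Delta_n=\Delta_k(\hat\mu_k+\hat\gamma_k)+e_n,\qquad e_n=(\hat\mu_n-\hat\mu_k^2)-(\hat\gamma_n-\hat\gamma_{2k}).
\end{equation}
By (H1) and \eqref{coupling}, $X_n-X_k-X_k'$ has bounded $L^2$ norm. So there is a constant $C_3$ with $|e_n(t)|\le C_3|t|$ for real $t$. By the Cauchy--Schwarz inequality and \eqref{azuma}, the same bound holds for complex $t$ with $|t|\le n^{-1/2}$, after enlarging $C_3$.

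\emph{Small frequencies.} By \eqref{azuma}, there is $\epsilon\in(0,1]$ such that, for every $k\geq 1$, both $|\hat\mu_k|$ and $|\hat\gamma_k|$ are at most $5/4$ on the disc $\mathbb D_k=\{t\in\mathbb C:|t|\le\epsilon k^{-1/2}\}$. Put $b_k=\sqrt k\,\sup_{\mathbb D_k}|\Delta_k|$. The cubic Taylor polynomial of $\Delta_k$ is
\[
p_k(t)=it\,\E X_k-\frac{t^2}2(\E X_k^2-k\sigma^2)-\frac{it^3}6\,\E X_k^3.
\]
By Lemma \ref{moments} and Proposition \ref{third}, we have $|p_k|\le Ck^{-1/2}$ on $\mathbb D_k$. The function $\Delta_k-p_k$ vanishes to order four at $0$, so the Schwarz lemma bounds it by $(k/n)^2(b_k+C)k^{-1/2}$ on $\mathbb D_n$. Now \eqref{rec} gives
\[
b_n\le\tfrac52(k/n)^{3/2}b_k+C\le\tfrac9{10}b_k+C.
\]
Hence $(b_n)$ is bounded. Since $\Delta_n(0)=0$, a second application of the Schwarz lemma gives $|\Delta_n(t)|\le C|t|$ on $\mathbb D_n$.

\emph{Remaining frequencies.} Let $t$ be real with $|t|\le\epsilon$ and $nt^2>\epsilon^2$. Halve $n$ repeatedly, rounding down, until the first value $n_0$ with $n_0t^2\le\epsilon^2$ is reached. Denote the values obtained by $n_0<n_1<\dots<n_I=n$, and put $y_i=|\Delta_{n_i}(t)|/|t|$. We have shown that $y_0\le C$, and \eqref{rec} gives
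\[
y_{i+1}\le y_i\min\{2,\ 2\hat\gamma_{n_i}(t)+|t|y_i\}+C_3.
\]
For $i\ge1$ we have $n_it^2\ge2^{i-1}\epsilon^2$. So there is a constant $i_0$ such that $\hat\gamma_{n_i}(t)\le1/8$ for $i\ge i_0$. The first term in the minimum yields a constant $K\ge2C_3$ with $y_i\le K$ for $i\le i_0$. If $|t|\le1/(4K)$, the second term then gives $y_{i+1}\le K/2+C_3\le K$ for all $i\ge i_0$, by induction.

Finally, for $|t|\ge\min\{\epsilon,1/(4K)\}$ the claim follows from $|\Delta_n(t)|\le2$.
\end{proof}

Inserting Lemma \ref{fourier} directly into \eqref{smooth} gives nothing. We first replace $\mu_n$ by a fourth convolution power.

\begin{proposition}\label{stationary}
We have $Q(\mu_n)=O(n^{-1/2})$ and $\|\mu_n-\gamma_n\|_K=O(n^{-1/2})$.
\end{proposition}

\begin{proof}
Let $n\ge4$ and $k=\lfloor n/4\rfloor$, and consider the measures
\[
\mu_k^{*4},\qquad\mu_{2k}*\mu_k^{*2},\qquad\mu_{3k}*\mu_k,\qquad\mu_{4k},\qquad\mu_n.
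\]
If $\mu'$ follows $\mu$ in this list, then $\|\mu'-\mu\|_K\le CQ(\mu)$, and hence $Q(\mu')\le CQ(\mu)$. This follows from \eqref{split} for the first three steps, and from (H1) for the last. Therefore
\begin{equation}\label{four}
\|\mu_n-\mu_k^{*4}\|_K\le CQ(\mu_k^{*4}),\qquad Q(\mu_n)\le CQ(\mu_k^{*4}).
\end{equation}
By Lemma \ref{fourier}, $|\hat\mu_k(t)|^4\le Ct^2|\hat\mu_k(t)|^2+2\hat\gamma_k(t)^2$. The two inequalities in \eqref{conc} now give, for $0<u\le1$,
\[
Q(\mu_n)\le\frac Cu\int_{-u}^u|\hat\mu_k|^4\le Cu\,Q(\mu_k)+\frac C{u\sqrt k},
\]
with $C$ independent of $u$. Fix $u$ so that $Cu\le1/6$. As $n\le7k$, we obtain
\[
\sqrt n\,Q(\mu_n)\le\tfrac12\sqrt k\,Q(\mu_k)+O(1),
\]
which proves the first claim.

Next, Lemma \ref{fourier} gives $|\hat\mu_k^4-\hat\gamma_k^4|\le C|t|(|\hat\mu_k|^2+\hat\gamma_k^2)$. By \eqref{smooth} and \eqref{conc},
\[
\|\mu_k^{*4}-\gamma_{4k}\|_K\le CQ(\mu_k)+Ck^{-1/2}=O(n^{-1/2}).
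\]
The second claim follows from \eqref{four}, since $Q(\mu_k^{*4})\le Q(\mu_k)$ and $\|\gamma_{4k}-\gamma_n\|_K=O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
It remains to condition on the two end states. Let $\P_x$ denote conditioning on $\omega_0=x$. For $0\le j\le n$, put
\[
f_j=\P_x(\omega_n=y\mid\F_j)-\P_x(\omega_n=y).
\]
This is a martingale with $f_0=0$. Under $\P_x$, all possible values of $\omega_j$ lie in one cyclic class. So the convergence theorem for finite Markov chains gives $|f_j|\le Ce^{-c(n-j)}$. For any adapted sequence $(U_j)$, telescoping gives
\begin{equation}\label{tele}
\E_x[U_n1_{\{\omega_n=y\}}]-\E_x[U_n]\,\P_x(\omega_n=y)=\sum_{j=1}^n\E_x[(U_j-U_{j-1})f_j].
\end{equation}

Take $U_j=X_j$. The right side is $O(1)$, and $\E_xX_n=O(1)$ by \eqref{coupling} at time $0$. This proves the first statement, without using $\sigma>0$.

Under the hypothesis of the second statement, $\sigma>0$ by Lemma \ref{moments}. Take $U_j=1_{\{X_j\le z\}}$. Then $\E_x|U_j-U_{j-1}|\le\P_x(|X_j-z|\le L)\le Cj^{-1/2}$, so the right side of \eqref{tele} is $O(n^{-1/2})$. Also, \eqref{local} at time $0$ and Proposition \ref{stationary} give $\E_xU_n=\Phi(z/\sigma\sqrt n)+O(n^{-1/2})$. This proves the second statement.
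\end{proof}

\section{Counting}

Let $\varphi$ be admissible. Subtracting a constant does not affect our theorems, so we assume that $\varphi$ vanishes at the identity. Consider the Parry chain of a maximal component $B$ and the function $F(w)=\varphi(\bar w)$.

Condition (2) gives (H1). For $r\geq 1$, let $A_{n,r}$ be the event that $(\omega_n,\dots,\omega_{n+r})$ spells an element of $E_a$, where $a$ is spelled by $(\omega_0,\dots,\omega_n)$. Given $\F_n$, each path of length $r$ has probability $O(\lambda^{-r})$, and each group element is spelled by boundedly many paths. So Condition $(1')$ gives (H2). Reading paths backwards with inverted labels, Condition $(1')$ for $g\mapsto\varphi(g^{-1})$ gives (H3) in the same way.

Theorem \ref{markov} and Lemma \ref{moments} thus provide constants $\Lambda_B$ and $\sigma_B$. As in \cite{CF,Can,GTT}, we must compare different components.

\begin{lemma}\label{same}
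The constants $\Lambda=\Lambda_B$ and $\sigma=\sigma_B$ do not depend on $B$. If $\varphi(\cdot)-\Lambda|\cdot|$ is unbounded, then $\sigma>0$.
\end{lemma}

\begin{proof}
Let $\mu_n^B$ be the law of $F(\omega_0,\dots,\omega_n)$ for the component $B$, without centring. By \eqref{thick}, every $g\in W_n$ equals $b\bar wb'$, where $b,b'\in\mathcal K$ and $w$ is a path in $B$ of length $n+O(1)$. Moreover, $\varphi(g)=\varphi(\bar w)+O(1)$. Hence, for maximal components $B,B'$ and every Borel set $J\subset\R$,
\begin{equation}\label{dom}
\mu_n^{B'}(J)\le C\nu_n\{\varphi\in J\}\le C\mu_n^B(J+[-C,C]).
\end{equation}
Taking $J=\{z:|z-n\Lambda_B|>n^{3/4}\}$ and using \eqref{azuma} shows that $\Lambda_{B'}=\Lambda_B$.

If $\varphi(\cdot)-\Lambda|\cdot|$ is bounded, every $\sigma_B$ vanishes. Otherwise, by \eqref{thick}, it is unbounded on the elements spelled in each maximal component, and every $\sigma_B$ is positive. In that case, take $J=(n\Lambda+x\sqrt n,\infty)$ in \eqref{dom} and let $n\to\infty$. We get $1-\Phi(x/\sigma_{B'})\le C(1-\Phi(x/\sigma_B))$ for all $x$. Letting $x\to\infty$ gives $\sigma_{B'}\le\sigma_B$, and equality follows by symmetry.
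\end{proof}

\begin{proof}[Proof of Theorems \ref{avg} and \ref{clt}]
Replacing $\varphi$ by $\varphi(\cdot)-\Lambda|\cdot|$, we may assume that $\Lambda=0$. Identify $W_n$ with the paths of length $n$ from $\ast$. The paths with no edge in a maximal component form an exponentially small proportion and can be ignored.

Every other path factors uniquely as $\alpha w\beta$, where $w$ is a non-trivial path in a maximal component and $\alpha,\beta$ have no edge in any maximal component. There are $O(\lambda^je^{-cj})$ pairs $(\alpha,\beta)$ of total length $j$. Fix such a pair, and let $\mathcal P$ be the set of corresponding $w$. It consists of all paths of length $n-j$ between two given vertices of a maximal component. These paths have the same Parry probability, which is comparable to $\lambda^{j-n}$. Also, $\varphi(\overline{\alpha w\beta})=\varphi(\bar w)+O(j)$.

The first part of Theorem \ref{markov} gives
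\[
\sum_{w\in\mathcal P}\varphi(\overline{\alpha w\beta})=O\big((1+j)\lambda^{n-j}\big).
\]
Summing over all pairs proves Theorem \ref{avg}.

If $\varphi$ is unbounded, the second part of Theorem \ref{markov} and Lemma \ref{same} give, for $j\le n/2$ and uniformly in $z$,
\[
\#\{w\in\mathcal P:\varphi(\overline{\alpha w\beta})\le z\}=\Phi\Big(\frac z{\sigma\sqrt n}\Big)\#\mathcal P+O\Big(\frac{(1+j)\lambda^{n-j}}{\sqrt n}\Big).
\]
For $j>n/2$ this is trivially true, as $\#\mathcal P=O(\lambda^{n-j})$. The errors sum to $O(\lambda^nn^{-1/2})$, which proves Theorem \ref{clt}.
\end{proof}

A quasimorphism satisfies $\varphi(g^{-1})=-\varphi(g)+O(1)$, and $\nu_n$ is invariant under inversion, so $\Lambda=0$. Theorem \ref{qm} therefore follows from Lemma \ref{bounded}. Theorem \ref{rep} follows from Proposition \ref{repadm}, and the statements about displacement in Theorem \ref{action} follow from Proposition \ref{actadm}.

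\section{Translation Length}

\begin{proof}[End of the proof of Theorem \ref{action}]
Let $\varphi(g)=d(o,go)$, and let $\eta$ and $E_a$ be as in the proof of Proposition \ref{actadm}. All Gromov products are based at $o$. We use the standard inequalities (see \cite[Section 5]{MT})
\begin{equation}\label{tau}
\varphi(g)-2(g^{-1}o,go)-C\le\tau(g)\le\varphi(g).
\end{equation}
Fix a geodesic word for each element of $W_m$. The proportion of these words whose prefix of length $r$ lies in $E_a$ is at most $Ce^{-cr}$. So Proposition \ref{actadm} gives
\begin{equation}\label{tail}
\nu_m\{g:(a^{-1}o,go)\ge t\}\le Ce^{-ct}\qquad\text{for all }a,m,t.
\end{equation}

Let $n$ be large. For $g\in W_n$, let $s_1\cdots s_n$ be the word given by the coding. Write $g=uv$ with $u=s_1\cdots s_{\lceil n/2\rceil}$. The law of $(u,v)$ is at most a constant times $\nu_{\lceil n/2\rceil}\otimes\nu_{\lfloor n/2\rfloor}$. By \eqref{tail} and the bound for $E_a$ with $a$ the identity, outside a set of measure $O(e^{-cn})$ we have
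\[
\varphi(u),\,\varphi(v)\ge\eta n/3,\qquad(u^{-1}o,vo),\,(v^{-1}o,uo)\le\eta n/10.
\]
Consider such a $g$. The products
\[
(uo,go)=\varphi(u)-(u^{-1}o,vo),\qquad(v^{-1}o,g^{-1}o)=\varphi(v)-(u^{-1}o,vo)
\]
are at least $\eta n/5$. Hyperbolicity then gives $(g^{-1}o,go)\le(v^{-1}o,uo)+2\delta$. By \eqref{tau} and Proposition \ref{actadm},
\[
0\le\varphi(g)-\tau(g)\le C(1+R),
\]
where $R$ is the largest $r\le\lceil n/2\rceil$ with $s_1\cdots s_r\in E_v$, or $0$ if there is none.

Fix $z$, and suppose that $\tau(g)\le z<\varphi(g)$ and $R=r$. Then $g'=s_{r+1}\cdots s_n\in W_{n-r}$ satisfies $|\varphi(g')-z|\le C(1+r)$. By \eqref{BE} for $\varphi$, there are $O((1+r)n^{-1/2}\lambda^{n-r})$ possibilities for $g'$. Each $g'$ is spelled by boundedly many paths, so it leaves boundedly many possibilities for $v$. For each of these there are $O(\lambda^re^{-cr})$ possibilities for $s_1\cdots s_r$. Summing over $r$ gives
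\[
\nu_n\{g:\tau(g)\le z<\varphi(g)\}=O(n^{-1/2})
\]
uniformly in $z$. Since $\tau\le\varphi$, the estimate \eqref{BE} passes from $\varphi$ to $\tau$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.
\bibitem{BH} M. Bj\"orklund and T. Hartnick, Biharmonic functions on groups and limit theorems for quasimorphisms along random walks, \emph{Geom. Topol.} 15 (2011).
\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.
\bibitem{BMSS} A. Boulanger, P. Mathieu, C. Sert and A. Sisto, Large deviations for random walks on Gromov-hyperbolic spaces, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023); arXiv:2008.02709.
\bibitem{CF} D. Calegari and K. Fujiwara, Combable functions, quasimorphisms, and the central limit theorem, \emph{Ergodic Theory Dynam. Systems} 30 (2010).
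\bibitem{Can} S. Cantrell, Statistical limit laws for hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:1905.08147.
\bibitem{CCCR} S. Cantrell, P. D. Carrasco, E. Corso and F. Rodriguez Hertz, The moduli space of quasimorphisms on subshifts and its pressure geometry, arXiv:2610.26778.
\bibitem{CS} S. Cantrell and C. Sert, Counting and boundary limit theorems for representations of Gromov-hyperbolic groups, \emph{Proc. Lond. Math. Soc.} 127 (2023); arXiv:2201.00737.
\bibitem{CR} P. D. Carrasco and F. Rodriguez Hertz, Thermodynamic formalism for quasimorphisms: bounded cohomology and statistics, arXiv:2504.06054.
\bibitem{Coo} M. Coornaert, Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov, \emph{Pacific J. Math.} 159 (1993).
\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, Wiley, 1971.
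\bibitem{GTT} I. Gekhtman, S. J. Taylor and G. Tiozzo, Central limit theorems for counting measures in coarse negative curvature, \emph{Compos. Math.} 158 (2022); arXiv:2004.13084.
\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.
\bibitem{GMM} S. Gou\"ezel, F. Math\'eus and F. Maucourant, Entropy and drift in word hyperbolic groups, \emph{Invent. Math.} 211 (2018).
\bibitem{HS} M. Horsham and R. Sharp, Lengths, quasi-morphisms and statistics for free groups, \emph{Contemp. Math.} 484 (2009).
\bibitem{Jir} M. Jirak, Optimal nonuniform Berry--Esseen bound with sharp weak dependence, arXiv:2612.00524.
\bibitem{MT} J. Maher and G. Tiozzo, Random walks on weakly hyperbolic groups, \emph{J. Reine Angew. Math.} 742 (2018).
\bibitem{MS} P. Mathieu and A. Sisto, Deviation inequalities for random walks, \emph{Duke Math. J.} 169 (2020).
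\bibitem{Pet} V. V. Petrov, \emph{Limit theorems of probability theory}, Oxford University Press, 1995.
\end{thebibliography}

\end{document}
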